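\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\tilde{\widetilde}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\frakp{\mathfrak{p}}
\def\ii{\mathrm{i}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Koszul Gorenstein domains and the Charney-Davis inequality]{Koszul Gorenstein domains need not satisfy\\ the Charney-Davis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reiner and Welker asked whether the $h$-polynomial of a Koszul Gorenstein algebra satisfies the Charney-Davis inequality. D'Al\`i and Venturello found counterexamples, but these are idealizations, and thus have nilpotents. We settle the question for integral domains. Our rings are iterated double covers of a normal toric ring; the decomposition of the cover into divisorial ideals shows that it is Cohen-Macaulay, and its Charney-Davis quantity turns out to be a Taylor coefficient of $\sin^n\theta/\cos^t\theta$. It follows that the inequality fails for Koszul Gorenstein coordinate rings of smooth projective varieties of each positive dimension, and for Gorenstein affine semigroup rings with quadratic Gr\"obner bases.
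\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a standard graded Gorenstein algebra over a field $K$, with Hilbert series $h(z)/(1-z)^{\dim A}$. The \emph{$h$-polynomial} $h(z)$ is palindromic, say of degree $s$, so there are unique integers $\gamma_i$ with
\[
h(z)\ =\ \sum_{i=0}^{\lfloor s/2\rfloor}\gamma_i\,z^i(1+z)^{s-2i}.
\]
These form the \emph{$\gamma$-vector} of $A$. When $s$ is even, the \emph{Charney-Davis inequality} is the assertion
\begin{equation}
\label{equation:cd}
\gamma_{s/2}\ =\ (-1)^{s/2}\,h(-1)\ \ge\ 0.
\end{equation}
It was conjectured in~\cite{CD} for Stanley-Reisner rings of flag spheres. Such rings are \emph{Koszul}, i.e., the residue field has a linear free resolution, and Reiner and Welker~\cite{RW} asked whether~\eqref{equation:cd} holds for all Koszul Gorenstein algebras. The counterexamples of D'Al\`i and Venturello~\cite{DV} have the form $R\ltimes\omega_R$, so they are not reduced, and leave the question open for domains. We show that~\eqref{equation:cd} fails for domains as well, indeed for normal domains with an isolated singularity.

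The idea of replacing an idealization by a cyclic cover comes from Conca, Singh, and Varbaro~\cite{CSV}. They realize an invariant ring of the special orthogonal group as a double cover $R\oplus\frakp$, where $\frakp$ has order two in the class group of a symmetric determinantal ring~$R$, and study this Gorenstein normal domain one summand at a time. Their examples with nonunimodal $h$-vectors are not standard graded, so in particular they are not Koszul. We use a divisorial ideal of infinite order instead, and take $n$ branched double covers with respect to it, where $n$ is the exponent for which the symbolic power is the canonical module. The new algebra generators then have degree one, and the relations have degree two. For the base ring we use the Ehrhart ring of a Cayley sum of boxes, a class of polytopes that is the source of Ferroni's counterexamples in~\cite{Ferroni:unimodal}.

Section~\ref{section:cover} collects what we need on double covers, Segre products, and linear sections. In Section~\ref{section:hilbert} we construct the covers, prove that they are Koszul and Gorenstein, and compute their Hilbert series. Section~\ref{section:gamma} begins with the history of the problem, and contains the main result, Theorem~\ref{theorem:main}.

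\section{Double covers and the Koszul property}
\label{section:cover}

Let $P\colonequals K[\xi_1,\dots,\xi_d]$ be a polynomial ring, with a $\ZZ^k$-grading in which $\xi_\nu$ has degree~$\chi_\nu$. We refer to degrees in this grading as \emph{weights}, and write $P_\chi$ for the component of weight $\chi$. Then $R\colonequals P_0$ is a normal affine semigroup ring, and each $P_\chi$ is a finitely generated $R$-module.

Fix a weight $\chi$, and let $w_1,\dots,w_n$ be new indeterminates of weight $-\chi$. For each $j$, choose an element $q_j$ of weight $-2\chi$ in $P[w_1,\dots,w_{j-1}]$, and set
\[
\tilde{P}\colonequals P[w_1,\dots,w_n]/(w_1^2-q_1,\ \dots,\ w_n^2-q_n).
\]
This is a free $P$-module, with basis the products $w_S\colonequals\prod_{j\in S}w_j$ for $S\subseteq\{1,\dots,n\}$. Hence its subring $\tilde{R}$ of weight zero decomposes, as an $R$-module, as
\begin{equation}
\label{equation:decomposition}
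\tilde{R}\ =\ \bigoplus_{S}\,P_{|S|\chi}\,w_S.
\end{equation}
For $n=1$ this is the double cover $R\oplus P_\chi w_1$, and in general $\tilde{R}$ is obtained from $R$ by a succession of $n$ such covers. The summands that we encounter are covered by the following criterion of Stanley~\cite{Stanley:diophantine}; the proof is the one for conic classes in~\cite{BG}.

\begin{lemma}
\label{lemma:conic}
Suppose $\chi=-\sum c_\nu\chi_\nu$ for rational numbers $0\le c_\nu<1$. Then $P_\chi$ is either zero or a maximal Cohen-Macaulay $R$-module.
\end{lemma}

\begin{proof}
Let $N$ be a common denominator for the $c_\nu$, and let $R'$ be the subring of weight zero in $K[\xi_1^{1/N},\dots,\xi_d^{1/N}]$. This is a normal affine semigroup ring, hence Cohen-Macaulay by Hochster's theorem~\cite{Hochster}, and it is a finite extension of $R$. Grouping the monomials of $R'$ by the fractional parts of their exponents decomposes it as a direct sum of $R$-modules. The summand with fractional parts $(c_1,\dots,c_d)$ is $\xi_1^{c_1}\cdots\xi_d^{c_d}P_\chi$.
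\end{proof}

An algebra whose defining ideal has a Gr\"obner basis of quadrics is Koszul; see, for example,~\cite{CDR}. We obtain such bases from multigraded Segre products. Say that an $\NN^\ell$-graded $K$-algebra is \emph{$G$-quadratic} if it is a quotient of a polynomial ring, in which the degree of each indeterminate is a standard basis vector $\epsilon_i$, by an $\NN^\ell$-graded ideal that has a Gr\"obner basis of quadrics. The next lemma is a special case of Sullivant's results on toric fiber products~\cite{Sullivant}.

\begin{lemma}
\label{lemma:segre}
If the $\NN^\ell$-graded algebras $B$ and $B'$ are $G$-quadratic, then so is
\[
B\,\#\,B'\colonequals\bigoplus_{\alpha\in\NN^\ell}B_\alpha\otimes_K B'_\alpha.
\]
\end{lemma}

\begin{proof}
Write $B=K[X]/I$ and $B'=K[Y]/J$, where $X_{ia}$ and $Y_{ib}$ have degree $\epsilon_i$. The map $Z_{iab}\mapsto X_{ia}\otimes Y_{ib}$ presents $B\,\#\,B'$ as a quotient $K[Z]/L$. Each monomial in $K[Z]$ has an image in $K[X]$ and an image in $K[Y]$. Order the monomials of $K[Z]$ by comparing first their images in $K[X]$, then their images in $K[Y]$, and finally using a term order with
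\[
Z_{iab'}Z_{ia'b}\ \succ\ Z_{iab}Z_{ia'b'}\qquad\text{ for }a<a'\text{ and }b<b'.
\]
Let $Q$ consist of the monomials $Z_{iab'}Z_{ia'b}$ displayed above, along with the quadratic monomials whose image lies in the initial ideal of $I$ or of $J$. Each element of $Q$ lies in the initial ideal of $L$: for those of the first kind, use the evident binomial; for the others, lift a multihomogeneous quadric of $I$ or $J$ term by term, keeping the image in the other polynomial ring fixed.

A monomial that is not divisible by an element of $Q$ is determined by its two images, and these images are standard monomials for $I$ and $J$ respectively. Such monomials are therefore linearly independent modulo $L$, so $Q$ generates the initial ideal of $L$.
\end{proof}

Lastly, smooth varieties arise by taking general linear sections:

\begin{lemma}
\label{lemma:section}
Let $A$ be a standard graded Koszul Gorenstein algebra over an algebraically closed field. Suppose that its singular locus has codimension at least $t$, where $2\le t\le\dim A$. Let $B$ be the quotient of $A$ by $\dim A-t$ general linear forms. Then $B$ is a Koszul Gorenstein normal domain with the same $h$-polynomial as $A$, and $\Proj B$ is smooth of dimension $t-1$.
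\end{lemma}

\begin{proof}
The linear forms are a regular sequence, so $B$ is Gorenstein with the same $h$-polynomial. The quotient of a Koszul algebra by a linear nonzerodivisor is Koszul by~\cite{BF}. The scheme $\Proj B$ misses the singular locus of $\Proj A$, so it is smooth by Bertini's theorem. Since $\dim B\ge2$, Serre's criterion shows that $B$ is normal; as $B_0$ is a field, it is a domain.
\end{proof}

\section{The Hilbert series}
\label{section:hilbert}

Fix integers $k\ge1$ and $n\ge t\ge1$, and set $m\colonequals n-t$. For $1\le j\le n$, let $q_j$ be a quadratic form in $x_1,\dots,x_t,w_1,\dots,w_{j-1}$, chosen so that
\[
C\colonequals K[x_1,\dots,x_t,\ w_1,\dots,w_n]/(w_1^2-q_1,\ \dots,\ w_n^2-q_n)
\]
is a domain; suitable choices are listed in Remark~\ref{remark:choices}. The displayed equations are a Gr\"obner basis for the lexicographic order with $w_n\succ\dots\succ w_1\succ x_t\succ\dots\succ x_1$, and $C$ has Hilbert series
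\[
H(z)\colonequals\sum_{r\ge0}c_rz^r\ =\ \frac{(1+z)^n}{(1-z)^t}.
\]

Let $e_1,\dots,e_k$ be the standard basis of $\ZZ^k$, and set $e\colonequals e_1+\dots+e_k$. Take $P$ to be the polynomial ring in $x_1,\dots,x_t$ and in $y_i,u_i,v_i$ for $1\le i\le k$. Assign weights and degrees as follows:
\[
\begin{array}{c|ccc}
 & x_j,\ w_j & y_i & u_i,\ v_i\\ \hline
\text{weight} & -e & -(m+2)e_i & e_i\\
\text{degree} & 1 & 1 & 0
\end{array}
\]
The construction of Section~\ref{section:cover}, with $\chi=e$, gives the polynomial ring $\tilde{P}=C[y_i,u_i,v_i\ |\ 1\le i\le k]$ over $C$. Its subring of weight zero is the domain
\begin{equation}
\label{equation:multigraded}
\tilde{R}\ =\ \bigoplus_{(\alpha_0,\dots,\alpha_k)\in\NN^{k+1}}C_{\alpha_0}\otimes\bigotimes_{i=1}^k\,U_{i,\,\alpha_0+(m+2)\alpha_i}\ y_i^{\alpha_i},
\end{equation}
where $U_{i,r}$ is the space of binary forms of degree $r$ in $u_i,v_i$. The summand indexed by $\alpha$ has degree $\alpha_0+\dots+\alpha_k$.

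The base ring $R=P_0$ is the Ehrhart ring of the Cayley sum of $t$ unit cubes of dimension $k$ and $k$ segments. Since the weights span $\ZZ^k$, and the monomial
\[
x_1\cdots x_t\prod_{i=1}^k y_iu_i^{n+1}v_i
\]
has weight zero and involves every indeterminate of $P$, the ring $R$ has dimension $t+2k$, and each $P_{je}$ with $j\ge0$ has rank one. The product of all the indeterminates of $P$ has weight $-ne$, so $P_{ne}$, which is the last summand in~\eqref{equation:decomposition}, is isomorphic to the canonical module of $R$. This accounts for the number $m+2$ in the table.

The weights of $x_1,\dots,x_t,y_1,\dots,y_k$ add up to $-(n+2)e$. Applying Lemma~\ref{lemma:conic} with $c_\nu=j/(n+2)$ for these indeterminates, and $c_\nu=0$ for the rest, we see that $P_{je}$ is a maximal Cohen-Macaulay module for $0\le j\le n$. By~\eqref{equation:decomposition}, the ring $\tilde{R}$ is Cohen-Macaulay of dimension $t+2k$.

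Next, \eqref{equation:multigraded} exhibits $\tilde{R}$ as the $\NN^{k+1}$-graded Segre product
\[
C[y_1,\dots,y_k]\ \#\ B_1\ \#\ \cdots\ \#\ B_k,\qquad\text{ where }\quad B_i\colonequals\bigoplus_{\alpha\in\NN^{k+1}}U_{i,\,\alpha_0+(m+2)\alpha_i}.
\]
The first factor is $G$-quadratic. Each $B_i$ is a polynomial extension of the coordinate ring of a rational normal surface scroll, and is $G$-quadratic as well. Indeed, the scroll is generated by the monomials $f_0,f_1$ of $U_{i,1}$ and $g_0,\dots,g_{m+2}$ of $U_{i,m+2}$, indexed by the exponent of $v_i$, with relations
\[
g_ag_b-g_{a-1}g_{b+1}\quad(0<a\le b<m+2)\qquad\text{ and }\qquad f_1g_a-f_0g_{a+1}\quad(0\le a<m+2).
\]
The first terms are the initial terms for the reverse lexicographic order with $f_0\prec f_1\prec g_0\prec\dots\prec g_{m+2}$, and the monomials of a given bidegree that are divisible by none of these have distinct exponents of $v_i$. By Lemma~\ref{lemma:segre}, the ring $\tilde{R}$ is standard graded, with a Gr\"obner basis of quadrics.

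We turn to the Hilbert series. Since
\[
\sum_{b\ge0}\big(r+1+(m+2)b\big)z^b\ =\ \frac{(r+1)+(m+1-r)z}{(1-z)^2},
\]
equation~\eqref{equation:multigraded} shows that $\tilde{R}$ has $h$-polynomial
\begin{equation}
\label{equation:h:series}
h(z)\ =\ (1-z)^t\sum_{r\ge0}c_rz^r\big((r+1)+(m+1-r)z\big)^k.
\end{equation}
Write
\[
(r+1)+(m+1-r)z\ =\ \frac{m+2}{2}(1+z)+\Big(r-\frac{m}{2}\Big)(1-z),
\]
and let $\partial$ denote the operator $z\frac{d}{dz}-\frac{m}{2}$, which multiplies $z^r$ by $r-m/2$. The binomial theorem gives
\begin{equation}
\label{equation:h:operator}
h(z)\ =\ \sum_{j=0}^k\binom{k}{j}\Big(\frac{m+2}{2}\Big)^{k-j}(1+z)^{k-j}(1-z)^{t+j}\,(\partial^jH)(z).
\end{equation}
If a rational function $F$ satisfies $F(1/z)=\pm z^{-m}F(z)$, then differentiation shows that $(\partial F)(1/z)=\mp z^{-m}(\partial F)(z)$. Starting from $H(1/z)=(-1)^tz^{-m}H(z)$, we obtain
\[
(\partial^jH)(1/z)\ =\ (-1)^{t+j}z^{-m}(\partial^jH)(z).
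\]
Replacing $z$ by $1/z$ thus multiplies each term of~\eqref{equation:h:operator} by $z^{-(k+t+m)}$. As $h(0)=1$, the polynomial $h(z)$ is palindromic of degree $n+k$. A graded Cohen-Macaulay domain with a palindromic $h$-polynomial is Gorenstein by~\cite[Theorem~4.4]{Stanley:hilbert}, so $\tilde{R}$ is Gorenstein.

It remains to examine the singularities. If $C$ is normal, then so are $\tilde{P}$ and its subring of weight zero. Let $\frakp$ be the ideal of $\tilde{R}$ given by the summands of~\eqref{equation:multigraded} with $\alpha_0>0$. The ring $\tilde{R}/\frakp$ is a tensor product of $k$ rings of dimension two, so $\frakp$ has height $t$. It is generated by the products $p=c\,\eta_1\cdots\eta_k$, where $c$ is one of the $x_j$ or $w_j$, and $\eta_i\in\{u_i,v_i\}$. After inverting~$p$, each $\eta_i$ is a unit of weight $e_i$, so
\[
\tilde{P}_p\ =\ \tilde{R}_p[\eta_1^{\pm1},\dots,\eta_k^{\pm1}].
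\]
If $C$ has an isolated singularity, then $\tilde{P}_p$ is regular, and hence so is $\tilde{R}_p$. We have proved:

\begin{theorem}
\label{theorem:cover}
The ring $\tilde{R}$ in~\eqref{equation:multigraded} is a standard graded Gorenstein domain of dimension $t+2k$, whose defining ideal has a Gr\"obner basis of quadrics; in particular, it is Koszul. Its $h$-polynomial is given by~\eqref{equation:h:operator} and has degree $n+k$, so that its $a$-invariant is $n-t-k$.

If $C$ is normal, then so is $\tilde{R}$. If $C$ has an isolated singularity, then the singular locus of $\tilde{R}$ has codimension at least $t$.
\end{theorem}

\begin{remark}
\label{remark:choices}
We use two choices for the quadratic forms $q_j$.

(i) Let $K$ be algebraically closed of characteristic other than two, and let $t\ge2$. Take the $q_j$ to be general linear combinations of $x_1^2,\dots,x_t^2$, so that the $n\times(n+t)$ matrix of coefficients of the diagonal forms $w_j^2-q_j$ has all its maximal minors nonzero. A point of $\Spec C$ other than the origin then has at least $n+1$ nonzero coordinates, so the Jacobian matrix has rank $n$ at that point. Hence $C$ is a complete intersection of dimension $t\ge2$ with an isolated singularity, and is therefore a normal domain.

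(ii) Let $K$ be any field, and let $t=2$. Take $q_1\colonequals x_1x_2$, and $q_j\colonequals x_1w_{j-1}$ for $j\ge2$. The map
\[
x_1\mapsto\sigma,\qquad x_2\mapsto\sigma\tau^{2^n},\qquad w_j\mapsto\sigma\tau^{2^{n-j}}
\]
sends the basis elements $x_1^ax_2^bw_S$ of $C$ to distinct monomials of $K[\sigma,\tau]$, by the uniqueness of binary expansions. So $C$ is an affine semigroup ring, and by~\eqref{equation:multigraded}, so is $\tilde{R}$.
\end{remark}

\section{Negative \texorpdfstring{$\gamma$}{gamma}-vectors}
\label{section:gamma}

Charney and Davis~\cite{CD} arrived at~\eqref{equation:cd} from the Hopf conjecture on the sign of the Euler characteristic of a nonpositively curved manifold. Gal~\cite{Gal} strengthened their conjecture, predicting that the entire $\gamma$-vector of a flag sphere is nonnegative. Some hypothesis on the equations is needed for statements of this kind, since a cubic hypersurface has $\gamma$-vector $(1,-1)$. Reiner and Welker~\cite{RW} proposed the Koszul property as the appropriate one; their question also appears in the problem list~\cite{PS}. In the toric setting, the $\gamma$-vector is conjectured in~\cite[Conjecture~3.28]{FH} to be nonnegative for Gorenstein polytopes with a regular unimodular flag triangulation. Ferroni~\cite{Ferroni:gamma} showed that it need not be nonnegative for symmetric edge polytopes.

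The Koszul Gorenstein algebras of~\cite{DV} that violate~\eqref{equation:cd} are idealizations of Stanley-Reisner rings by their canonical modules. Idealization is likewise the source of Stanley's Gorenstein algebra with the nonunimodal $h$-vector $(1,13,12,13,1)$ in~\cite{Stanley:hilbert}. The $h$-vectors of domains are subject to constraints that such examples escape, and the unimodality problem was accordingly posed for domains in~\cite{Stanley:jinan}. The corresponding form of the question of Reiner and Welker is:

\begin{question}
\label{question:domain}
Does the inequality~\eqref{equation:cd} hold for each Koszul Gorenstein domain whose $h$-polynomial has even degree?
\end{question}

We know of no earlier counterexample. For the rings of Section~\ref{section:hilbert}, the quantity in~\eqref{equation:cd} has a closed form:

\begin{lemma}
\label{lemma:taylor}
Suppose that $s\colonequals n+k$ is even. Then the $h$-polynomial of $\tilde{R}$ satisfies
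\[
(-1)^{s/2}\,h(-1)\ =\ 2^n\,\varphi^{(k)}(0),\qquad\text{ where }\quad\varphi(\theta)\colonequals\frac{\sin^n\theta}{\cos^t\theta}.
\]
\end{lemma}

\begin{proof}
The function $H(z)$ is regular at $z=-1$, so only the term $j=k$ of~\eqref{equation:h:operator} survives there, giving $h(-1)=2^{t+k}(\partial^kH)(-1)$. Substitute $z=-\exp(2\ii\theta)$, where $\ii=\sqrt{-1}$. Then
\[
1+z=-2\ii\exp(\ii\theta)\sin\theta\qquad\text{ and }\qquad 1-z=2\exp(\ii\theta)\cos\theta,
\]
so that
\[
H\ =\ (-2\ii)^n\,2^{-t}\exp(\ii m\theta)\,\varphi(\theta).
\]
The operator $\partial$ becomes $\frac{1}{2\ii}\frac{d}{d\theta}-\frac{m}{2}$, which sends $\exp(\ii m\theta)\,\psi(\theta)$ to $\frac{1}{2\ii}\exp(\ii m\theta)\,\psi'(\theta)$. Hence
\[
h(-1)\ =\ 2^{t+k}\,(2\ii)^{-k}\,(-2\ii)^n\,2^{-t}\,\varphi^{(k)}(0)\ =\ (-\ii)^{s}\,2^n\,\varphi^{(k)}(0).
\qedhere\]
\end{proof}

This yields a negative answer to Question~\ref{question:domain}:

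\begin{theorem}
\label{theorem:main}
Let $K$ be a field, and let $s$ be an even integer.
\begin{enumerate}[\ \rm(1)]
\item Suppose $K$ is algebraically closed, of characteristic other than two. If $\delta\ge1$ and $s\ge6\delta+10$, then there is a smooth projective variety of dimension $\delta$ over $K$ whose homogeneous coordinate ring is a Koszul Gorenstein normal domain, with $h$-polynomial of degree $s$ and $\gamma_{s/2}<0$.
\item If $s\ge16$, then there is a standard graded Gorenstein affine semigroup ring over $K$, defined by a Gr\"obner basis of quadrics, with $h$-polynomial of degree $s$ and $\gamma_{s/2}<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $n\colonequals s/2-1$ and $k\colonequals n+2$, so that $n+k=s$. Since
\[
\frac{\sin^n\theta}{\cos^t\theta}\ =\ \theta^n+\Big(\frac{t}{2}-\frac{n}{6}\Big)\theta^{n+2}+\cdots,
\]
Lemma~\ref{lemma:taylor} shows that $\tilde{R}$ has
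\[
\gamma_{s/2}\ =\ 2^n\,(n+2)!\ \frac{3t-n}{6},
\]
which is negative precisely when $n>3t$.

For~(1), take $t\colonequals\delta+1$, and choose $C$ as in Remark~\ref{remark:choices}\,(i). The hypothesis on $s$ says that $n>3t$. By Theorem~\ref{theorem:cover}, the ring $\tilde{R}$ is a Koszul Gorenstein normal domain whose singular locus has codimension at least $t$, and Lemma~\ref{lemma:section} provides the variety. For~(2), take $t\colonequals2$, choose $C$ as in Remark~\ref{remark:choices}\,(ii), and apply Theorem~\ref{theorem:cover}.

The first instance is $(t,n,k)=(2,7,9)$, where~(1) gives a smooth curve in $\PP^{4661}$. By~\eqref{equation:h:series}, its $h$-vector $(h_0,\dots,h_{16})$ is the palindrome with first half
\begin{multline*}
(h_0,\dots,h_8)\ =\ (1,\ 4660,\ 843607,\ 35067882,\ 554459391,\\
4144745664,\ 16400712793,\ 36588627778,\ 47617118944),
\end{multline*}
and the alternating sum of its entries is $-7741440=-2^7\cdot9!/6$.
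\end{proof}

The failure is not confined to the last entry of the $\gamma$-vector:

\begin{corollary}
Let $K$ be algebraically closed, of characteristic other than two. Consider the smooth projective curves over $K$ whose homogeneous coordinate rings are Koszul Gorenstein normal domains. For all $i\ge8$ and $s\ge2i$, there is such a curve with $h$-polynomial of degree $s$ and $\gamma_i<0$. Moreover, there is no bound on the number of sign changes in the $\gamma$-vectors of such curves.
\end{corollary}

\begin{proof}
A tensor product over $K$ of Koszul Gorenstein normal domains is again a Koszul Gorenstein normal domain, and the polynomial $\gamma(z)\colonequals\sum\gamma_jz^j$ is multiplicative for tensor products. By Lemma~\ref{lemma:section} with $t=2$, it suffices to find normal domains with the stated properties.

Let $A$ be a ring as in Theorem~\ref{theorem:main}\,(1), with $\delta=1$ and with $h$-polynomial of degree $2i$. Tensoring with $s-2i$ copies of $K[a,b,c]/(ab-c^2)$ raises this degree to $s$, and does not change $\gamma(z)$. For the second assertion, note that $\gamma(z)$ has constant term $1$ and a negative leading coefficient, so it has a positive root. By Descartes' rule of signs, the coefficients of $\gamma(z)^N$, which correspond to the $N$-th tensor power of $A$, change sign at least $N$ times.
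\end{proof}

\begin{remark}
Smaller examples exist if the field need not be algebraically closed. Take $K=\QQ$ and $(t,n,k)=(1,4,6)$, with $q_1,\dots,q_4$ equal to $2x_1^2,\ 3x_1^2,\ 5x_1^2,\ 7x_1^2$. Then $C$ embeds in $\QQ(\sqrt2,\sqrt3,\sqrt5,\sqrt7)[x_1]$, so $\tilde{R}$ is a Koszul Gorenstein domain. Its $h$-vector is
\[
(1,\ 343,\ 10795,\ 94457,\ 315464,\ 461000,\ 315464,\ 94457,\ 10795,\ 343,\ 1),
\]
with $\gamma_5=-1920$. We do not claim that the bounds on $s$ in Theorem~\ref{theorem:main} are optimal.
\end{remark}

\begin{remark}
The initial ideals obtained above are not squarefree, so our examples do not bear on the conjectures for flag spheres or for lattice polytopes. Nor do they have rational singularities: inverting $\prod_i y_iu_i^{m+2}$ in $\tilde{R}$ gives a localization of a polynomial ring over $C$, and $C$ has $a$-invariant $m\ge0$. In the boundary case $m=0$, one has $\varphi(\theta)=\tan^t\theta$, whose Taylor coefficients are nonnegative, so~\eqref{equation:cd} does hold. We do not know whether~\eqref{equation:cd} can fail for a Koszul Gorenstein ring with rational singularities.
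\end{remark}

\begin{thebibliography}{CDR}

\bibitem[BF]{BF}
J.~Backelin and R.~Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl.~\textbf{30} (1985), 85--97.

\bibitem[BG]{BG}
W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory~\textbf{6} (2003), 139--168.

\bibitem[CD]{CD}
R.~Charney and M.~Davis, \emph{The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold}, Pacific J. Math.~\textbf{171} (1995), 117--137.

\bibitem[CDR]{CDR}
A.~Conca, E.~De Negri, and M.~E.~Rossi, \emph{Koszul algebras and regularity}, in: Commutative algebra, 285--315, Springer, New York, 2013.

\bibitem[CSV]{CSV}
A.~Conca, A.~K.~Singh, and M.~Varbaro, \emph{Invariant rings of the special orthogonal group have nonunimodal $h$-vectors}, arXiv preprint, June 2024.

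\bibitem[DV]{DV}
A.~D'Al\`i and L.~Venturello, \emph{Koszul Gorenstein algebras from Cohen-Macaulay simplicial complexes}, Int. Math. Res. Not. IMRN (2023), 4998--5045.

\bibitem[Fe1]{Ferroni:gamma}
L.~Ferroni, \emph{Symmetric edge polytopes are not gamma-positive}, arXiv:2607.02424.

\bibitem[Fe2]{Ferroni:unimodal}
L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem[FH]{FH}
L.~Ferroni and A.~Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci. (2024).

\bibitem[Ga]{Gal}
\'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom.~\textbf{34} (2005), 269--284.

\bibitem[Ho]{Hochster}
M.~Hochster, \emph{Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}, Ann. of Math.~(2)~\textbf{96} (1972), 318--337.

\bibitem[PS]{PS}
I.~Peeva and M.~Stillman, \emph{Open problems on syzygies and Hilbert functions}, J. Commut. Algebra~\textbf{1} (2009), 159--195.

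\bibitem[RW]{RW}
V.~Reiner and V.~Welker, \emph{On the Charney-Davis and Neggers-Stanley conjectures}, J. Combin. Theory Ser.~A~\textbf{109} (2005), 247--280.

\bibitem[St1]{Stanley:hilbert}
R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math.~\textbf{28} (1978), 57--83.

\bibitem[St2]{Stanley:diophantine}
R.~P.~Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math.~\textbf{68} (1982), 175--193.

\bibitem[St3]{Stanley:jinan}
R.~P.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci.~\textbf{576} (1989), 500--535.

\bibitem[Su]{Sullivant}
S.~Sullivant, \emph{Toric fiber products}, J. Algebra~\textbf{316} (2007), 560--577.

\end{thebibliography}

\end{document}
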